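\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mesh}{mesh}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title[The structure theorem for cubespace fibrations]
{A short proof of the structure theorem for cubespace fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
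Gutman and Liang showed that a fibration of finite degree between compact
ergodic gluing cubespaces is an inverse limit of Lie-fibered fibrations, and
that each strongly connected fiber is an inverse limit of nilmanifolds built
from the translation groups of these fibrations. We give a short proof of this
theorem, starting from the relative weak structure theorem. Small cocycles are
treated by averaging over a diagonal action, rigidity follows from a doubling
argument, and each Lie-fibered factor is obtained by solving one cocycle
equation on a fiber product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General background}

Nilspaces were introduced by Antol\'in Camarena and Szegedy \cite{ACS12},
following work of Host and Kra \cite{HK08}. Their structure theory has two
parts. The \emph{weak structure theorem} presents a compact ergodic nilspace as
a finite tower of principal bundles with compact abelian groups. The second part
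says that the nilspace is an inverse limit of nilspaces for which these groups
are Lie groups, and that the latter are nilmanifolds under a connectedness
assumption. Proofs of both parts can be found in \cite{ACS12}, in Candela's
notes \cite{Can17a,Can17b}, and in the papers of Gutman, Manners and Varj\'u
\cite{GMVI,GMVII,GMVIII}. A categorical proof of the first part was recently
given by Bihlmaier and Ruoff \cite{BR26}.

The weak structure theorem was extended in \cite{GMVI} to \emph{fibrations},
which are the relative analogue of nilspaces. Gutman and Liang \cite{GL20}
extended the second part, by adapting the arguments of \cite{GMVII,GMVIII} step
by step. We know of no other proof of their theorem.

In this paper we deduce it directly from the weak structure theorem. No result
of \cite{GL20} is used, and neither are the cocycle, rigidity, nilmanifold or
inverse limit theorems for nilspaces. When the base is a point, the argument
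gives a short proof of the second part of the absolute theory as well.

\subsection{Cubespaces and fibrations}

A map $\{0,1\}^k\to\{0,1\}^n$ is a \textbf{morphism of discrete cubes} if each
of its coordinates is $0$, $1$, $\omega_i$ or $1-\omega_i$ for some $i$. A
\textbf{face} of $\{0,1\}^n$ is obtained by fixing some coordinates, and a
\textbf{lower face} by fixing them to be $0$. We write $|\omega|=\sum_i\omega_i$
and $\vec1=(1,\dots,1)$.

A map $\{0,1\}^n\to X$ is an \textbf{$n$-configuration} in $X$. We denote by
$[c_0,c_1]_i$ the configuration equal to $c_0$ on $\{\omega_i=0\}$ and to $c_1$
on $\{\omega_i=1\}$, and omit $i$ if it is the last coordinate. The
configurations $[c_0,c_1]_i$ and $[c_1,c_2]_i$ are called \textbf{adjacent}. For
$\ell$-configurations $c,c'$, the $(\ell+k)$-configuration $\llcorner^k(c;c')$
sends $(\omega,\eta)$ to $c'(\omega)$ if $\eta=\vec1$, and to $c(\omega)$
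otherwise.

\begin{definition}
A \textbf{cubespace} is a metric space $X$ with closed sets $C^n(X)$ of
$n$-configurations, called \textbf{cubes}, such that $C^0(X)=X$ and
precomposition with a morphism of discrete cubes takes cubes to cubes. It is
\textbf{ergodic} if every $1$-configuration is a cube, \textbf{gluing} if
$[c_0,c_2]_i$ is a cube whenever $[c_0,c_1]_i$ and $[c_1,c_2]_i$ are, and
\textbf{strongly connected} if all $C^n(X)$ are connected. A \textbf{morphism}
is a continuous map that takes cubes to cubes.
\end{definition}

The cubes of a subset are the cubes with values in it, and the cubes of a
quotient are the images of cubes. In products and inverse limits, cubes are
defined coordinatewise.

\begin{definition}
An \textbf{$n$-corner} in $X$ is a map
$\lambda\colon\{0,1\}^n\setminus\{\vec1\}\to X$ that is a cube on each lower
face in its domain. A morphism $f\colon X\to Y$ is a \textbf{fibration} if, for
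every $n\ge0$, every $n$-corner $\lambda$ and every cube $b$ extending
$f(\lambda)$, some cube above $b$ extends $\lambda$. If this cube is unique for
$n=s+1$, then $f$ has \textbf{degree at most $s$}, or is an
\textbf{$s$-fibration}. A cubespace is \textbf{fibrant} (an
\textbf{$s$-nilspace}) if its map to a point is a fibration (an $s$-fibration).

We write $x\sim_{f,k}x'$ if $f(x)=f(x')$ and $x,x'$ are the values at $\vec1$ of
two $(k+1)$-cubes that agree at all other vertices.
\end{definition}

Compositions and pullbacks of $s$-fibrations are clearly $s$-fibrations. We use
three more elementary facts about a fibration $f\colon X\to Y$ of compact
cubespaces; see \cite[Section 7]{GMVI}.

\begin{itemize}
\item[(F1)] Let $b\in C^n(Y)$ and let $V$ be a union of lower faces, possibly
empty. A lift of $b|_V$ that is a cube on each of these faces extends to a cube
above $b$. (Add one minimal missing vertex at a time.) In particular, cubes lift
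to cubes, and adjacent cubes lift to adjacent cubes.
\item[(F2)] The fibers of $f$ are fibrant. If $X$ is ergodic, or gluing, then so
are $Y$ and the fibers of $f$.
\item[(F3)] If $q\colon Y\to Y'$ is a map to a cubespace and $q\circ f$ is a
fibration, then $q$ is a fibration \cite[Lemma 7.8]{GMVI}.
\end{itemize}

\subsection{Host-Kra cubes and translations}

Let $G_\bullet$ be a \textbf{filtration} $G=G_0=G_1\supseteq\dots\supseteq
G_{s+1}=\{1\}$ of a topological group by closed subgroups with
$[G_i,G_j]\subseteq G_{i+j}$. For a face $E$, let $[u]_E$ be the configuration
equal to $u$ on $E$ and to the identity elsewhere. The \textbf{Host-Kra group}
$\HK^n(G_\bullet)$ is generated by the $[u]_E$ with $E\subseteq\{0,1\}^n$ of
codimension $k$ and $u\in G_k$, for all $k$. Its image in
$(G/\Gamma)^{\{0,1\}^n}$ is denoted by $\HK^n(G_\bullet)/\Gamma$. With these
cubes, $G/\Gamma$ is called a \textbf{nilmanifold} if $G$ is a Lie group,
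$\Gamma$ is a discrete subgroup, and $\Gamma\cap G_k$ is cocompact in $G_k$ for
all $k$.

For a compact abelian group $A$ and $d\ge1$, the filtration $A_0=\dots=A_d=A$,
$A_{d+1}=0$ defines a cubespace $\cD_d(A)$. For an $n$-configuration $\alpha$ in
$A$ put $\Sigma\alpha=\sum_\omega(-1)^{|\omega|}\alpha(\omega)$.

\begin{itemize}
\item[(F4)] $\cD_d(A)$ is a $d$-nilspace. A configuration is a cube of
$\cD_d(A)$ if and only if $\Sigma$ vanishes on each of its $(d+1)$-dimensional
faces \cite[Propositions 3.11 and 5.1]{GMVI}.
\end{itemize}

\begin{definition}
Let $k\ge1$. A cubespace automorphism $u$ of $F$ is a \textbf{$k$-translation}
if $[u]_E\,c$ is a cube for every cube $c$ of $F$ and every face $E$ of
codimension $k$. The set of these is $\Aut_k(F)$. For a fibration
$h\colon Z\to Y$, the group $\Aut_k(h)$ consists of the homeomorphisms of $Z$
that restrict to a $k$-translation of each fiber of $h$. Both carry the uniform
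topology, and $\Aut_k^\circ$ denotes the identity component.
\end{definition}

The translation groups of a compact $s$-nilspace form a filtration with
$\Aut_{s+1}=\{\id\}$ \cite[Propositions 2.8 and 2.9]{GMVII}. The same then holds
for an $s$-fibration $h$, and for the identity components, which give the
filtration $\Aut_\bullet^\circ(h)$. We write $\Stab(z)$ for the stabilizer of
$z$ in $\Aut_1^\circ(h)$.

\subsection{The structure theorem}

\begin{definition}
Let $A$ be a compact metrizable abelian group and $d\ge1$. A morphism
$\pi\colon Z\to X$ of compact cubespaces is an \textbf{$A$-extension of degree
$d$} if it is the orbit map of a free continuous action of $A$, and the cubes
above any $n$-cube of $X$ form exactly one orbit of $C^n(\cD_d(A))$. A
\textbf{tower} is a sequence
\[
Z=X_s\to X_{s-1}\to\dots\to X_0=Y
\]
in which $X_d\to X_{d-1}$ is an $A_d$-extension of degree $d$ for each $d$.
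\end{definition}

Our starting point is the relative weak structure theorem.

\begin{theorem}[{\cite[Theorem 7.19, Corollary 7.20]{GMVI}}]\label{weak}
An $s$-fibration $g\colon Z\to Y$ between compact ergodic gluing cubespaces is
the composite of a tower, with $X_d=Z/{\sim_{g,d}}$.
\end{theorem}

The $A_d$ are the \textbf{structure groups} of $g$, and $g$ is
\textbf{Lie-fibered} if they are all Lie groups. We prove the following theorem,
which is the main result of \cite{GL20}.

\begin{theorem}[Gutman--Liang]\label{main}
Let $g\colon Z\to Y$ be an $s$-fibration between compact ergodic gluing
cubespaces. There are compact ergodic gluing cubespaces $Z_n$, $n\ge0$, and an
inverse system of $s$-fibrations $p_{m,n}\colon Z_n\to Z_m$, $m\le n$, with the
following properties.
\begin{enumerate}
\item $Z\cong\varprojlim Z_n$ as cubespaces. Denote the projections by $p_n$.
\item There are Lie-fibered $s$-fibrations $h_n\colon Z_n\to Y$ with
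$h_n=h_m\circ p_{m,n}$ and $g=h_n\circ p_n$.
\item Let $z\in Z$ and $z_n=p_n(z)$. If $F=g^{-1}(g(z))$ is strongly connected,
then each $\Aut_1^\circ(h_n)/\Stab(z_n)$ is a nilmanifold, and for all $k\ge0$
\begin{align*}
F&\cong\varprojlim\ \Aut_1^\circ(h_n)/\Stab(z_n),\\
C^k(F)&\cong\varprojlim\ \HK^k(\Aut_\bullet^\circ(h_n))/\Stab(z_n).
\end{align*}
The connecting maps are induced by continuous filtration-preserving
homomorphisms $\Aut_1^\circ(h_{n+1})\to\Aut_1^\circ(h_n)$ that do not depend on
$z$.
\end{enumerate}
\end{theorem}

\begin{remark}
The group $\Aut_1^\circ(h)$ of a Lie-fibered $h$ need not be a Lie group, and
$\Stab(z)$ need not be discrete, although both are asserted in an intermediate
result in \cite[Section 2]{GL20}. For a coordinate projection
$h\colon\cD_1(\bT^2)\to\cD_1(\bT)$, the group $\Aut_1(h)$ consists of all maps
$(y,t)\mapsto(y,t+\phi(y))$ with $\phi\colon\bT\to\bT$ continuous. This does not
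affect Theorem~\ref{main}. We show that $\Aut_1^\circ(h)$ acts on each fiber
through a Lie group with discrete stabilizers, and this is how the quotients in
(3) are nilmanifolds.
\end{remark}

\subsection{Relation to earlier proofs}

The overall strategy is that of \cite{ACS12,GMVII,GMVIII,GL20}: one inducts on
the degree, measures the failure of a configuration to be a cube by a
discrepancy, and corrects a continuous map by solving a small cocycle equation.
The plan of Section~\ref{sec:fibers} comes from \cite{ACS12,GMVII}. The proof is
shorter for three reasons.

\begin{enumerate}
\item Theorems~\ref{cocycle} and~\ref{rigid} are versions of
\cite[Theorems 5.1 and 5.2]{GMVII}, whose absolute forms go back to
\cite{ACS12}. The proof of the cocycle theorem in \cite{GMVII} averages over
groups of configurations, one direction at a time. We average once, over the
diagonal action, and observe that the remaining invariance is automatic.
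Rigidity is proved by doubling a cube, with no structure theory for the domain.

\item In \cite{GMVIII,GL20} the Lie-fibered factors are quotients by
\emph{straight classes}, which are assembled from local \emph{straight
sections}. We obtain all the classes at once from one morphism on a fiber
product (Proposition~\ref{descent}). The same morphism exhibits the quotient map
as a pullback, so it is automatically a fibration.

\item We construct one factor for each $\varepsilon>0$, with no compatibility
requirement. Rigidity then nests the factors and pushes translations forward.
The doubly indexed inverse system and the theory of shadows and of horizontal
and vertical fibrations are not needed. This use of rigidity is taken from
Candela, Gonz\'alez-S\'anchez and Szegedy \cite[Section 3]{CGSS20}, who applied
it to inverse limits already known to exist.
\end{enumerate}

Besides Theorem~\ref{weak}, the elementary facts above and textbook topology, we
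use one classical result: a topological group is a Lie group if it has a closed
normal subgroup such that the subgroup and the quotient are Lie groups
\cite[Theorem 3.1]{Gle51}.

\subsection{Conventions}

From now on cubespaces are compact and gluing. They are assumed ergodic in
Sections~\ref{sec:fibers} and~\ref{sec:approx}, except where we say otherwise.
Abelian groups are written additively and act by $(a,z)\mapsto az$. For a free
continuous action of a compact group on a compact space, the map $(z,az)\mapsto
a$ is uniformly continuous.

A compact abelian Lie group $A$ is the product of a torus $(\bR/\bZ)^m$ and a
finite group. We let $|a|$ be the $\ell^\infty$-distance from $a$ to $0$ if $a$
lies in the torus, and $|a|=1$ otherwise. For a function $w$ with values in $A$
or in $(\bR^m,\ell^\infty)$ we put $\|w\|=\sup|w|$. Finally, $\mesh(p)$ is the
supremum of the diameters of the fibers of a map $p$.

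\subsection{Structure of the paper}

Section~\ref{sec:tools} contains the cocycle and rigidity theorems.
Section~\ref{sec:fibers} describes the fibers of a Lie-fibered fibration.
Section~\ref{sec:approx} constructs the Lie-fibered factors and completes the
proof of Theorem~\ref{main}.

\section{Cocycles and rigidity}\label{sec:tools}

\subsection{Extensions}

We first record some formal properties of extensions, including the converse of
Theorem~\ref{weak}.

\begin{lemma}\label{basic}
Let $\pi\colon Z\to X$ be an $A$-extension of degree $d$.
\begin{enumerate}
\item $\pi$ is a $d$-fibration. A configuration above a cube is a cube if and
only if all its $(d+1)$-dimensional faces are cubes.
\item For a closed subgroup $K\subseteq A$, the map $Z/K\to X$ is an
$A/K$-extension of degree $d$.
\end{enumerate}
Moreover, the composite $h\colon Z\to Y$ of a tower $X_s\to\dots\to X_0$ is an
$s$-fibration, $X_d=Z/{\sim_{h,d}}$, and the structure groups of $h$ are the
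groups of the tower.
\end{lemma}

\begin{proof}
Fix a cube $c$ above a cube $b$. The map $\alpha\mapsto\alpha c$ identifies the
configurations, corners and cubes of $\cD_d(A)$ with those of $Z$ above $b$. So
(1) follows from (F4). By (F4), the $K$-valued cubes of $\cD_d(A)$ are the cubes
of $\cD_d(K)$. Hence $Z\to Z/K$ is an extension, and $Z/K$ is gluing by (F2).
Cubes of $\cD_d(A/K)$ lift to $\cD_d(A)$ because their generators do, and (2)
follows.

In a tower, $X_d\to Y$ is a $d$-fibration by (1). Hence $z\sim_{h,d}z'$ implies
that $z,z'$ have the same image in $X_d$. Conversely, if they have the same
image, then $\llcorner^{d+1}(z;z')$ is a cube by (1), so $z\sim_{h,d}z'$.
Finally, each fiber of $X_d\to X_{d-1}$ is a copy of $\cD_d(A_d)$, and this
determines $A_d$. Indeed, $a+a'$ is the unique completion of the $(d+1)$-corner
with values $a,a'$ at two neighbors of $\vec1$ and $0$ elsewhere.
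\end{proof}

Let $\pi\colon Z\to X$ be an $A$-extension of degree $s$. An
$(s+1)$-configuration $c$ above a cube can be written as $\alpha c_0$ with $c_0$
a cube. Its \textbf{discrepancy} $\Delta(c)=\Sigma\alpha$ does not depend on
$c_0$, by (F4). The function $\Delta$ is defined on a compact set, and it is
continuous because $(\alpha,c_0)\mapsto\alpha c_0$ is a quotient map. It
vanishes exactly on cubes, and
\begin{gather}
\Delta(\alpha c)=\Delta(c)+\Sigma\alpha,\label{shift}\\
\Delta([c_0,c_2]_i)=\Delta([c_0,c_1]_i)+\Delta([c_1,c_2]_i)\label{add}
\end{gather}
whenever the right-hand sides are defined. For \eqref{add}, lift the two
adjacent cubes of $X$ to adjacent cubes of $Z$, glue them, and apply
\eqref{shift}.

The next lemma moves points between nearby fibers. It is a form of Gleason's
local section theorem \cite{Gle50}, and the proof is the usual one.

\begin{lemma}\label{transport}
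Let $\pi\colon Z\to X$ be an $A$-extension with $A$ a Lie group. There are
$\delta_0>0$ and a continuous map
$\tau\colon\{(z,x):\dist(\pi z,x)\le\delta_0\}\to Z$ such that
\[
\pi\tau(z,x)=x,\qquad \tau(z,\pi z)=z,\qquad \tau(az,x)=a\tau(z,x).
\]
\end{lemma}

\begin{proof}
Choose an embedding $\iota\colon A\to(S^1)^q\subseteq\bC^q$ of groups. By
Tietze's theorem, $(z,az)\mapsto\iota(a)$ extends to a continuous map
$\theta_0\colon Z\times Z\to\bC^q$. Using coordinatewise multiplication and Haar
probability measure, put
\[
\theta_1(z,z')=\int_A\int_A\iota(a-a')\,\theta_0(az,a'z')\,da\,da'.
\]
Then $\theta_1(z,z)=\iota(0)$ and $\theta_1(az,a'z')=\iota(a'-a)\theta_1(z,z')$.
By compactness, if $\pi z$ and $\pi z'$ are close enough, then $\theta_1(z,z')$
lies in a tubular neighborhood of the compact submanifold $\iota(A)$. It
therefore has a unique nearest point $\iota(\theta(z,z'))$ in $\iota(A)$, which
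varies continuously. As $\iota(A)$ acts by isometries,
$\theta(az,a'z')=\theta(z,z')+a'-a$, and $\theta(z,z)=0$. So $\tau(z,\pi
z')=(-\theta(z,z'))z'$ is well defined and has the required properties.
\end{proof}

\subsection{Averaging small cocycles}

\begin{definition}
An \textbf{$\ell$-cocycle} on a cubespace $T$ is a continuous map $\rho$ from
$C^\ell(T)$ to an abelian topological group such that
\[
\rho([c_0,c_2]_i)=\rho([c_0,c_1]_i)+\rho([c_1,c_2]_i)
\]
for all adjacent cubes and all $1\le i\le\ell$. A $0$-cocycle is any continuous
function on $T$. We put $\partial\rho([c_0,c_1])=\rho(c_0)-\rho(c_1)$, so that
$\partial^\ell w(c)=\Sigma(w\circ c)$ for a function $w$ on $T$.
\end{definition}

\begin{theorem}\label{cocycle}
Let $f\colon T\to S$ be a composition of $r$ extensions and let $A$ be a compact
abelian Lie group. For every $\ell$-cocycle $\rho\colon C^\ell(T)\to A$ with
$\|\rho\|\le1/4$ there is a continuous $w\colon T\to A$ such that
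$\|w\|\le2^{r+\ell}\|\rho\|$ and
\[
\rho(c)-\partial^\ell w(c)\quad\text{depends only on } f(c).
\]
One can choose $w$ to depend continuously on $\rho$ in the uniform topologies.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{invariance}
Let $\pi\colon T\to T'$ be a $K$-extension of degree $d$. Let $\rho\colon
C^\ell(T)\to\bR^m$ be a cocycle such that $\rho(ac)=\rho(c)$ for all $a\in K$,
where $a$ acts at every vertex. Then $\rho=\tilde\rho\circ\pi$ for a cocycle
$\tilde\rho$ on $T'$.
\end{lemma}

\begin{proof}
We show by induction on $j\le d$ that $\rho$ is invariant under $[a]_E$ for all
$a\in K$ and all faces $E$ of codimension $j$. The case $j=0$ is the hypothesis.
Let $j\ge1$, let $\omega_i$ be a coordinate that is constant on $E$, and let
$E^*$ be the reflection of $E$ in this coordinate. The face $E\cup E^*$ has
codimension $j-1$ and $[a]_E=[a]_{E\cup E^*}-[a]_{E^*}$. So we may assume that
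$\omega_i=1$ on $E$. Write $[a]_E=[0,\alpha_a]_i$. For a cube $c=[c_0,c_1]_i$,
additivity gives
\[
\rho([a]_E\,c)-\rho(c)=\rho([c_1,\alpha_ac_1]_i)=:\chi(a).
\]
By additivity again, and then invariance under $[a]_{E\cup E^*}$,
\[
\chi(a+a')=\chi(a)+\rho([\alpha_ac_1,\alpha_{a+a'}c_1]_i)=\chi(a)+\chi(a').
\]
Thus $\chi$ is a continuous homomorphism from a compact group to $\bR^m$, and
$\chi=0$.

Hence $\rho$ is invariant under $C^\ell(\cD_d(K))$ and descends to a continuous
function on $C^\ell(T')$. This function is a cocycle because adjacent cubes lift
to adjacent cubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocycle}]
Lift $\rho$ to a function with values in $[-1/4,1/4]^m$. The lift is a cocycle,
since the error in the cocycle identity is an integer vector of norm at most
$3/4$. So it suffices to prove the statement for arbitrary $\bR^m$-valued
cocycles, with $w$ linear in $\rho$. We induct on $r+\ell$. If $r=0$ take $w=0$.
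If $r>0$ and $\ell=0$ take $w=\rho$.

Otherwise write $f=f'\circ\pi$, where $\pi\colon T\to T'$ is a $K$-extension.
For $a\in K$ and a cube $[c_0,c_1]$, computing $\rho([c_0,ac_1])$ in two ways
gives
\[
\rho([c_0,c_1])=\rho([c_0,ac_0])-\rho([c_1,ac_1])+\rho([ac_0,ac_1]).
\]
All these configurations are cubes, as $\pi$ has degree at least $1$.
Integrating over $K$, we obtain $\rho=\partial\rho'+\bar\rho$, where
\[
\rho'(c)=\int_K\rho([c,ac])\,da,\qquad \bar\rho(c)=\int_K\rho(ac)\,da.
\]
For fixed $a$ the two integrands are cocycles, of dimensions $\ell-1$ and
$\ell$. So $\rho'$ and $\bar\rho$ are cocycles of norm at most $\|\rho\|$. By
Lemma~\ref{invariance}, $\bar\rho=\tilde\rho\circ\pi$. The inductive hypothesis
gives $w_1$ for $(f,\rho')$ and $w_2$ for $(f',\tilde\rho)$. Then
$w=w_1+w_2\circ\pi$ is linear in $\rho$, it has norm at most
$2^{r+\ell}\|\rho\|$, and
\[
\rho-\partial^\ell w
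=\partial(\rho'-\partial^{\ell-1}w_1)+(\tilde\rho-\partial^\ell w_2)\circ\pi
\]
factors through $f$.
\end{proof}

\subsection{Rigidity of morphisms}

\begin{theorem}\label{rigid}
Let $h\colon Z\to Y$ be a composition of extensions by Lie groups. There is
$\varepsilon(h)>0$ with the following property. Let $N$ be an ergodic fibrant
cubespace, and let $\phi,\phi'\colon N\to Z$ be morphisms with $h\phi=h\phi'$
and $\dist(\phi(x),\phi'(x))<\varepsilon(h)$ for all $x$. If $\phi$ and $\phi'$
agree at one point, then $\phi=\phi'$.

In particular, a morphism from $N$ into a fiber of $h$ is constant if its image
has diameter less than $\varepsilon(h)$.
\end{theorem}

\begin{proof}
We induct on the number of extensions; if there are none, there is nothing to
prove. Write $h=h'\circ\pi$ with $\pi$ an $A$-extension of degree $d$. For small
$\varepsilon(h)$, the inductive hypothesis gives $\pi\phi=\pi\phi'$. Then
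$\phi'(x)=w(x)\phi(x)$ for a function $w\colon N\to A$ that vanishes at a point,
and $\|w\|\le2^{-d-2}$ if $\varepsilon(h)$ is small enough. Since $\phi$ and
$\phi'$ are morphisms, $\partial^{d+1}w=0$.

Suppose that $\partial^{\ell+1}w=0$ with $1\le\ell\le d$, and put
$\rho=\partial^\ell w$, so that $\|\rho\|\le1/4$. Let $[b_0,b_1]\in C^\ell(N)$.
Place this cube on both of the faces $\{\omega_\ell=0\}$ and
$\{\omega_{\ell+1}=0\}$ of $\{0,1\}^{\ell+1}$. By (F1), applied to the map from
$N$ to a point, the result extends to a cube $[[b_0,b_1],[b_1,b_2]]$. Its
diagonal $[b_0,b_2]$ is also a cube. As $\partial\rho=0$,
\[
\rho([b_0,b_2])=\rho([b_0,b_1])+\rho([b_1,b_2])=2\rho([b_0,b_1]).
\]
Since $|2a|=2|a|$ for $|a|\le1/4$, we get $2\|\rho\|\le\|\rho\|$, that is,
$\partial^\ell w=0$.

It follows that $\partial w=0$. By ergodicity $w$ is constant, so $w=0$. For the
last assertion, take $\phi'$ constant.
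\end{proof}

\section{Fibers of a Lie-fibered fibration}\label{sec:fibers}

Throughout this section $h\colon Z\to Y$ is a Lie-fibered $s$-fibration with
tower $Z=X_s\to\dots\to X_0=Y$. For $s\ge1$ we write $h=h'\circ\pi$, where
$\pi\colon Z\to X=X_{s-1}$ is the top extension, with group $A$. By the
definition of an extension, $A\subseteq\Aut_s(h)$. Restricting the tower to a
fiber of $h$ gives a tower over a point with the same groups.

\subsection{The main steps of the proof}

\begin{theorem}\label{nil}
Let $z\in Z$ and $F=h^{-1}(h(z))$. Put $G_k=\Aut_k^\circ(h)$ and
$L_k=\Aut_k^\circ(F)$, and let $\Gamma$ be the stabilizer of $z$ in $L_1$.
\begin{enumerate}
\item Restriction to $F$ maps $G_k$ onto $L_k$ for all $k\ge1$.
\item $L_1$ is a Lie group, $\Gamma$ is discrete, and $\Gamma\cap L_k$ is
cocompact in $L_k$ for all $k\ge1$.
\item If $F$ is strongly connected, then the natural maps
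\[
G_1/\Stab(z)\to L_1/\Gamma\to F
\]
are homeomorphisms. They identify $\HK^n(G_\bullet)/\Stab(z)$,
$\HK^n(L_\bullet)/\Gamma$ and $C^n(F)$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

The main ingredient is that small translations lift continuously. This is proved
in Subsection~\ref{sub:lift}.

\begin{proposition}\label{lift}
For $1\le k\le s$ there is a continuous map $\Lambda$ from a neighborhood of the
identity in $\Aut_k(h')$ to $\Aut_k(h)$ such that $\Lambda(\id)=\id$ and
$\pi\circ\Lambda(v)=v\circ\pi$.
\end{proposition}

For $k\ge1$, let $P_k(z)$ be the class of $z$ under $\sim_{h,k-1}$. It is the
fiber through $z$ of $Z\to X_{k-1}$ if $k\le s$, and it is $\{z\}$ if $k>s$. In
particular, $P_1(z)$ is a fiber of $h$. A $k$-translation $u$ of this fiber
preserves $P_k(z)$, since $\llcorner^k(x;ux)$ is a cube for every $x$ in the
fiber.

\begin{lemma}\label{chart}
For all $z\in Z$ and $k\ge1$ there are an open neighborhood $U$ of $z$ in
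$P_k(z)$, which is a connected manifold, and a continuous map $\sigma\colon
U\to\Aut_k^\circ(h)$ such that $\sigma(z)=\id$ and $\sigma(x)z=x$ for all $x\in
U$.
\end{lemma}

\begin{proof}
We induct on $s$. If $k>s$, take $U=\{z\}$. Otherwise $P_k(z)=\pi^{-1}(P_k(\pi
z))$. Take $U'$ and $\sigma'$ for $h'$ and $\pi z$, and shrink $U'$, keeping it
open and connected, so that $\Lambda\circ\sigma'$ is defined. Then
$x'\mapsto\Lambda(\sigma'(x'))z$ is a continuous section of $\pi$ over $U'$, so
\[
(a,x')\mapsto a\,\Lambda(\sigma'(x'))z
\]
is a homeomorphism from $A\times U'$ onto the open subset $\pi^{-1}(U')$ of
$P_k(z)$. Let $U$ be the image of $A^\circ\times U'$, where $A^\circ$ is the
identity component of $A$. At the image of $(a,x')$ define $\sigma$ to be
$a\,\Lambda(\sigma'(x'))\in\Aut_k(h)$. As $U$ is connected, $\sigma$ takes
values in $\Aut_k^\circ(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nil}]
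By Theorem~\ref{rigid} with $N=F$, two automorphisms of $F$ that are close to
the identity and agree at $z$ are equal. We use this three times.

(1) If $u\in\Aut_k(F)$ is close to the identity, then $uz\in U$ and
$u=\sigma(uz)|_F$, in the notation of Lemma~\ref{chart}. So the restriction of
$G_k$ to $F$ is an open connected subgroup of $\Aut_k(F)$, and it equals $L_k$.

(2) An element of $\Gamma$ close to the identity is the identity, so $\Gamma$ is
discrete. By (1) and Lemma~\ref{chart}, the $L_k$-orbits in the compact space
$P_k(z)$ are open, hence closed, and the orbit maps are open. Thus
$L_k/(\Gamma\cap L_k)\cong L_kz$ is compact.

We show by induction on $s$ that $\Aut_1(F)$ is a Lie group. It is trivial for
$s=0$. For $s\ge1$, the fibers of $\pi|_F$ are the classes of $\sim_{h,s-1}$ in
$F$, so automorphisms of $F$ permute them. Since cubes lift, we obtain a
continuous homomorphism $\pi_*\colon\Aut_1(F)\to\Aut_1(\pi(F))$. It is open by
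Proposition~\ref{lift}, applied to the map from $F$ to a point. If
$u\in\ker\pi_*$ is close to the identity, then $uz=az$ with $a\in A$ small, and
so $u=a$. Thus $A$ is an open subgroup of $\ker\pi_*$. The kernel and the image
of $\pi_*$ are therefore Lie groups, and so is $\Aut_1(F)$ by
\cite[Theorem 3.1]{Gle51}.

(3) The group $\HK^n(G_\bullet)$ acts on $C^n(F)$. We claim that if $c_m\to c$
in $C^n(F)$, then for large $m$ there are $\gamma_m\in\HK^n(G_\bullet)$ with
$\gamma_mc_m=c$ and $\gamma_m\to\id$. List the vertices $\omega$ in order of
non-decreasing $|\omega|$. Suppose that $c_m$ and $c$ already agree at the
vertices before $\omega$, and put $k=\max(|\omega|,1)$. Then $c_m(\omega)\in
P_k(c(\omega))$. This is clear for $\omega=0$, and otherwise follows by
restricting both cubes to the lower face $\{\omega'\le\omega\}$. For large $m$,
Lemma~\ref{chart} gives $u_m\in G_k$ with $u_mc(\omega)=c_m(\omega)$ and
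$u_m\to\id$. The face $E=\{\omega'\ge\omega\}$ has codimension $|\omega|$ and
contains no earlier vertex. Replace $c_m$ by $[u_m^{-1}]_E\,c_m$. The new cubes
still converge to $c$, and they agree with $c$ at $\omega$ as well. After $2^n$
steps the claim follows.

So the orbits of $\HK^n(G_\bullet)$ in $C^n(F)$ are open, and the orbit maps are
open. As $C^n(F)$ is connected, it is the orbit of the constant cube at $z$. By
(1) the same statements hold for $L_\bullet$. The case $n=0$ gives the
homeomorphisms, and general $n$ gives the identification of cubes.
\end{proof}

\subsection{Lifting small translations}\label{sub:lift}

Call a cube of $X_d$ \textbf{vertical} if its image in $Y$ is constant. If we
keep only the vertical cubes in each $X_d$, including $X_0=Y$, we again have a
tower of compact gluing cubespaces. They need not be ergodic, but
Theorem~\ref{cocycle} does not require this.

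\begin{proof}[Proof of Proposition~\ref{lift}]
Put $\ell=s+1-k\ge1$. For $v\in\Aut_k(h')$ close to the identity define
$u_0(z)=\tau(z,v\pi z)$, with $\tau$ as in Lemma~\ref{transport}. This map
commutes with $A$, and $\pi u_0=v\pi$. For a vertical $\ell$-cube $b$ of $X$,
choose any configuration $c$ above $b$ and put
\[
\rho_v(b)=\Delta\big(\llcorner^k(c;u_0c)\big).
\]
This is defined because $\llcorner^k(b;vb)$ is a cube. Replacing $c$ by $\alpha
c$ changes the argument of $\Delta$ by $\llcorner^k(\alpha;\alpha)$, whose
alternating sum is $0$. So $\rho_v(b)$ does not depend on $c$, by \eqref{shift}.
By \eqref{add}, $\rho_v$ is a cocycle on the vertical cubes of $X$. It depends
continuously on $v$ in the uniform topology, and $\rho_{\id}=0$.

For $v$ close to the identity, Theorem~\ref{cocycle} gives $w_v\colon X\to A$,
continuous in $v$ and with $w_{\id}=0$, such that $\rho_v-\partial^\ell w_v$ is
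constant on the cubes of each fiber of $h'$. Both terms vanish on constant
cubes, so $\rho_v=\partial^\ell w_v$. Define $u=\Lambda(v)$ by
\[
u(z)=\big((-1)^{k+1}w_v(\pi z)\big)\,u_0(z).
\]
Then $\Lambda$ is continuous and $\Lambda(\id)=\id$. The map $u$ commutes with
$A$ and covers the homeomorphism $v$, so it is a homeomorphism, and $hu=h$. By
\eqref{shift},
\begin{equation}\label{crit}
\Delta\big(\llcorner^k(c;uc)\big)=0
\quad\text{for every vertical $\ell$-cube $c$ of $Z$.}
\end{equation}

It remains to deduce from \eqref{crit} that $u\in\Aut_k(h)$; compare
\cite[Proposition 2.13]{GMVII}. Let $c$ be a vertical $n$-cube and $E$ a face of
codimension $k$. The configuration $[u]_E\,c$ lies above the cube $[v]_E\,\pi
c$, so by Lemma~\ref{basic}(1) we only need to check its $(s+1)$-dimensional
faces. Such a face meets $E$ in a disjoint union of faces of codimension $k$ in
it, possibly empty. We may therefore assume that $n=s+1$ and, by symmetry, that
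$E=\{\omega_{\ell+1}=\dots=\omega_{s+1}=1\}$. For $i>\ell$ write
$c=[c_0,c_1]_i$. As $\Delta(c)=0$, equation \eqref{add} shows that replacing $c$
by $[c_1,c_1]_i$ does not change $\Delta([u]_E\,c)$. Doing this for each
$i>\ell$ gives
\[
\Delta([u]_E\,c)=\Delta\big(\llcorner^k(c|_E;uc|_E)\big)=0.
\]
Thus $[u]_E\,c$ is a cube. Applying this to all faces parallel to $E$ shows that
$u$ preserves vertical cubes of dimension at least $k$, and hence all vertical
cubes. As $u$ commutes with $A$, it maps the cubes above a vertical cube $b$
onto the cubes above $vb$. So $u^{-1}$ preserves vertical cubes too.
\end{proof}

\section{Lie-fibered factors}\label{sec:approx}

\subsection{The main steps of the proof}

The next proposition says that an extension by a Lie group descends along any
fibration with small fibers. It is proved in Subsection~\ref{sub:descent}.

\begin{proposition}\label{descent}
Let $\pi\colon Z\to X$ be an $A$-extension of degree $s$ with $A$ a Lie group,
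and let $\varepsilon>0$. There is $\delta>0$ such that every $s$-fibration
$\psi\colon X\to W$ with $\mesh(\psi)<\delta$ fits into a commutative diagram
\[
\xymatrix{
Z\ar@{-->}[r]^{p}\ar[d]_{\pi} & Z'\ar@{-->}[d]^{\pi'}\\
X\ar[r]^{\psi} & W
}
\]
in which $\pi'$ is an $A$-extension of degree $s$ and $p$ is an $s$-fibration
with $\mesh(p)<\varepsilon$.
\end{proposition}

\begin{theorem}\label{approx}
Let $g\colon Z\to Y$ be an $s$-fibration and $\varepsilon>0$. Then $g=h\circ p$,
where $p\colon Z\to Z'$ is an $s$-fibration with $\mesh(p)<\varepsilon$ and
$h\colon Z'\to Y$ is a Lie-fibered $s$-fibration.
\end{theorem}

\begin{proof}
For $s=0$ the map $g$ is an isomorphism. Let $s\ge1$, and let $Z\to X$ be the
top extension of $g$, with group $A$. Characters separate the points of $A$. So
the common kernel $K$ of a suitable finite set of characters is small enough
that $q\colon Z\to Z/K$ has mesh less than $\varepsilon$, and $A/K$ is a Lie
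group. By compactness there is $\varepsilon'>0$ such that $\mesh(p'\circ
q)<\varepsilon$ for every continuous map $p'$ on $Z/K$ with
$\mesh(p')<\varepsilon'$.

By Lemma~\ref{basic}(2), $Z/K\to X$ is an $A/K$-extension. Let $\delta$ be given
by Proposition~\ref{descent} for this extension and $\varepsilon'$. By
induction, $X\to Y$ factors as an $(s-1)$-fibration $\psi\colon X\to W$ with
$\mesh(\psi)<\delta$, followed by a Lie-fibered $(s-1)$-fibration $W\to Y$. The
proposition gives $p'\colon Z/K\to Z'$ and an $A/K$-extension $Z'\to W$ of
degree $s$. Put $p=p'\circ q$, and let $h$ be the composite $Z'\to W\to Y$. It
is the composite of a tower with Lie groups, so it is a Lie-fibered
$s$-fibration by Lemma~\ref{basic}. Finally, $p$ is a fibration, and it has
degree at most $s$ because $g=h\circ p$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Statements (1) and (2).} Start with $Z_0=Y$, $p_0=g$ and $h_0=\id$.
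Suppose that $g=h_n\circ p_n$ has been chosen. By Theorem~\ref{approx}, choose
$g=h_{n+1}\circ p_{n+1}$ with $\mesh(p_{n+1})$ less than $1/(n+1)$, and so small
that $p_n(N)$ has diameter less than $\varepsilon(h_n)$ for every fiber $N$ of
$p_{n+1}$. Each such $N$ is ergodic and fibrant, and $p_n$ maps it into a fiber
of $h_n$. By Theorem~\ref{rigid}, $p_n$ is constant on $N$. Hence
$p_n=p_{n,n+1}\circ p_{n+1}$ for a map $p_{n,n+1}$, which is a fibration by
(F3). Define $p_{m,n}$ by composition. Then $h_n=h_m\circ p_{m,n}$, so $p_{m,n}$
has degree at most $s$ because $h_n$ does.

For each $k$, the continuous map $C^k(Z)\to\varprojlim C^k(Z_n)$ is injective
since $\mesh(p_n)\to0$. It is surjective by compactness, since cubes lift along
each $p_n$. This proves (1) and (2).

\emph{The connecting homomorphisms.} Write $p=p_{n,n+1}$. Suppose that
$u\in\Aut_1(h_{n+1})$ is close to the identity, and let $N$ be a fiber of $p$.
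As $N$ lies in a fiber of $h_{n+1}$, the map $pu|_N$ is a morphism into a fiber
of $h_n$. Its image is small, uniformly in $N$, so it is constant by
Theorem~\ref{rigid}. The same holds for $u^{-1}$. Thus the elements of
$\Aut_1(h_{n+1})$ that permute the fibers of $p$ form an open subgroup, which
must contain $\Aut_1^\circ(h_{n+1})$.

For $u$ in this subgroup define a homeomorphism $\Phi_n(u)$ of $Z_n$ by
$\Phi_n(u)\circ p=p\circ u$. Then $\Phi_n$ is a continuous homomorphism. A cube
in a fiber of $h_n$ lifts to a cube in a fiber of $h_{n+1}$, so $\Phi_n$ takes
$k$-translations to $k$-translations. It therefore maps $\Aut_k^\circ(h_{n+1})$
into $\Aut_k^\circ(h_n)$ for every $k\ge1$, and $\Stab(z_{n+1})$ into
$\Stab(z_n)$.

\emph{Statement (3).} Put $F_n=h_n^{-1}(g(z))$. Since $F=p_n^{-1}(F_n)$, the map
$C^k(F)\to C^k(F_n)$ is onto. So $F_n$ is strongly connected. By (1) and (2),
$C^k(F)\cong\varprojlim C^k(F_n)$ for all $k\ge0$. By Theorem~\ref{nil},
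evaluation at $z_n$ identifies $\Aut_1^\circ(h_n)/\Stab(z_n)$ with $F_n$, which
is a nilmanifold, and $\HK^k(\Aut_\bullet^\circ(h_n))/\Stab(z_n)$ with
$C^k(F_n)$. Since $p_{n,n+1}(uz_{n+1})=\Phi_n(u)z_n$, these identifications
carry the maps induced by $\Phi_n$ to the maps $p_{n,n+1}$. This proves (3).
\end{proof}

\subsection{Descending an extension}\label{sub:descent}

\begin{proof}[Proof of Proposition~\ref{descent}]
We write $o(1)$ for a quantity that tends to $0$ with $\delta$, uniformly in
$\psi$ and in all other variables. The maps $\tau$ and $\Delta$ depend only on
$\pi$. We take $\delta\le\delta_0$, with $\delta_0$ as in Lemma~\ref{transport}.

\emph{Step 1: correcting $\tau$ to a morphism.} Consider the fiber product
\[
T=\{(z,x)\in Z\times X:\psi\pi z=\psi x\}.
\]
It is compact, ergodic and gluing. The projection $T\to Z$ is a pullback of
$\psi$, so it is an $s$-fibration. By Theorem~\ref{weak} it is a composition of
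$s$ extensions.

The map $\tau$ is defined on $T$, and $\dist(\tau(z,x),z)=o(1)$ there. For an
$(s+1)$-cube $(c,b)$ of $T$, the configuration $\tau(c,b)$ lies above the cube
$b$, and we put
\[
\rho(c,b)=\Delta(\tau(c,b)).
\]
This is a cocycle on $T$ by \eqref{add}. As $\Delta(c)=0$ and $\Delta$ is
uniformly continuous, $\|\rho\|=o(1)$. Theorem~\ref{cocycle} gives $w\colon T\to
A$ with $\|w\|=o(1)$ such that $(\rho-\partial^{s+1}w)(c,b)$ depends only on
$c$. Replacing $w(z,x)$ by $w(z,x)-w(z,\pi z)$ preserves both properties, so we
may assume that $w(z,\pi z)=0$. Evaluating at $(c,\pi c)$ then shows that
$\rho=\partial^{s+1}w$. Define
\[
\Psi\colon T\to Z,\qquad \Psi(z,x)=(-w(z,x))\,\tau(z,x).
\]
Then
\[
\pi\Psi(z,x)=x,\qquad \Psi(z,\pi z)=z,\qquad \dist(\Psi(z,x),z)=o(1).
\]
By \eqref{shift}, $\Psi$ takes $(s+1)$-cubes to cubes. By Lemma~\ref{basic}(1),
it is a morphism.

\emph{Step 2: the quotient.} For $z\in Z$ let $N_z$ be the fiber of $\psi$
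through $\pi z$, which is ergodic and fibrant. The map
$\Psi_z=\Psi(z,\cdot)\colon N_z\to Z$ is a morphism and a section of $\pi$ over
$N_z$. If $a\in A$, then $\Psi_{az}$ and $a\Psi_z$ agree at $\pi z$. If
$z'=\Psi_z(x)$, then $\Psi_{z'}$ and $\Psi_z$ agree at $x$. In both cases the
two sections are within $o(1)$ of each other. For small $\delta$,
Theorem~\ref{rigid} applied to $\pi$ gives
\[
\Psi_{az}=a\Psi_z,\qquad \Psi_{z'}=\Psi_z\ \text{ for all } z'\in\Psi_z(N_z).
\]
So the sets $\Psi_z(N_z)$ form a partition of $Z$ and are permuted by $A$. The
corresponding equivalence relation is closed, being the image of $T$ under
$(z,x)\mapsto(z,\Psi(z,x))$. Let $p\colon Z\to Z'$ be the quotient map. Then
$Z'$ is a compact metrizable cubespace, and $\mesh(p)=o(1)$, which is less than
$\varepsilon$ for small $\delta$.

\emph{Step 3: the square is a pullback.} Define the morphism $\pi'\colon Z'\to
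W$ by $\pi'p=\psi\pi$. Each class $\Psi_z(N_z)$ contains exactly one point above
each point of $N_z$. Hence the induced continuous action of $A$ on $Z'$ is free
with orbit map $\pi'$, and
\[
(\pi,p)\colon Z\to X\times_WZ'
\]
is a bijective morphism. It is an isomorphism. Indeed, suppose that $c$ is a
configuration such that $\pi c$ is a cube and $pc=pc_0$ for a cube $c_0$ of $Z$.
Then $(c_0,\pi c)$ is a cube of $T$, so $c=\Psi(c_0,\pi c)$ is a cube.

Thus $p$ is a pullback of $\psi$, and so it is an $s$-fibration. By (F2), $Z'$
is ergodic and gluing. Finally, lift a given cube $e$ of $W$ to a cube $b$ of
$X$. The map $p$ is an equivariant bijection from the configurations above $b$
to the configurations above $e$, under which cubes correspond to cubes. So the
cubes above $e$ form exactly one orbit of the cube group of $\cD_s(A)$, and
$\pi'$ is an $A$-extension of degree $s$.
\end{proof}

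\end{document}
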